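\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\top}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Estimating Cointegrating Relations in Large Vector Autoregressions:\\ Exact Minimax Risk and Optimal Eigenvector Shrinkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimating the cointegration space of a $p$-dimensional Gaussian vector autoregression from $T$ observations, when $p/T\to\gamma>0$, the coefficient matrices have bounded rank, and the covariance is arbitrary and unknown. Bykhovskaya and Gorin left open whether consistent estimation is possible in this regime. We show that it is not, and we determine the exact limit of the minimax risk over all estimators. The result holds for any fixed cointegration rank and lag order, under an irreducibility condition that is automatic for a VAR(1) of rank one. The limit is given by a matrix fixed-point equation of bounded size. It is attained by a spectral procedure that whitens the increments with their sample covariance, extracts a few eigenvectors of a Whittle form, and then recolors and shrinks them. The procedure can be made adaptive to unknown dynamics.
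\end{abstract}

\section{Introduction}

Cointegration, the presence of stationary linear combinations of nonstationary time series, is a basic notion in macroeconomics and finance \cite{EG,Jbook}. The standard model for $X_t\in\R^p$ is
\begin{equation}\label{eq:var}
\Delta X_t=\nu+\Pi X_{t-1}+\sum_{i=1}^{l-1}\Psi_i\Delta X_{t-i}+\eps_t,\qquad t=1,\dots,T,
\end{equation}
with i.i.d.\ Gaussian innovations. The row space of $\Pi$, of dimension $r$, is the \emph{cointegration space}. For fixed $p$, maximum likelihood estimates it efficiently at rate $1/T$ \cite{Jbook,Ph}. Consistent estimators are also available when $p$ is of smaller order than $T$ \cite{LS,ZRY}.

In many applications $p$ is comparable to $T$. Random matrix theory has produced two main results for this regime:
\begin{enumerate}
\item \emph{The bulk.} The squared canonical correlations in Johansen's procedure follow a Wachter law, which explains why his tests over-reject \cite{OW18,OW19}.
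\item \emph{The edge.} In the absence of cointegration, the largest eigenvalues of a modified procedure have an Airy$_1$ limit, which yields valid tests \cite{BG22,BGk}.
\end{enumerate}
Both concern testing. Bykhovskaya and Gorin \cite[Section 3.2]{BG22} describe finding the cointegrating relations as the ultimate goal of the analysis. They argue by counting parameters that consistent estimation is unlikely when $r$ is proportional to $p$. They regard bounded $r$ as the promising case, and leave it for future work. To our knowledge, no limiting risk and no sharp lower bound has been published for this problem. The closest result is their formula for the error of sample canonical variables \cite{BGcca}, which describes one particular estimator and does not cover cointegration.

Our approach comes from matrix denoising. Gavish, Leeb and Romanov \cite{GLR} whiten their data with a sample covariance matrix. Although that matrix is inconsistent, the error it introduces is orthogonally invariant. They can therefore compute the overlaps of the whitened singular vectors and the norms of the recolored ones, and correct for both by shrinkage. We carry out the same program for a block matrix adapted to time series, and prove that no other method does better.

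\paragraph{Contributions.}
\begin{enumerate}
\item {\bf Exact minimax risk.} We find the limit of the minimax risk for the cointegration space (Theorem~\ref{thm:minimax}). It is positive for every $\gamma>0$.
\item {\bf An optimal estimator.} A whiten--shrink--recolor estimator attains this limit, and comes arbitrarily close to it without knowing the dynamics (Theorem~\ref{thm:upper}).
\item {\bf Eigenvector overlaps.} Both results rest on a formula for the overlap between the hidden signal and one eigenspace of the whitened Whittle form (Theorem~\ref{thm:spec}).
\end{enumerate}

Several other ingredients have precedents. The finite-rank reduction follows \cite{BN,GLR}, and the cyclic treatment of time follows \cite{BG22}. Whittle likelihoods are classical in source separation \cite{PG}. Spectral methods derived from the posterior, with an outlier at a known location, have been studied for other models in \cite{MKLZ,DHL,YSL}. Our fixed-point equation resembles the state evolution in \cite{RSF}. Our least favorable prior is in the spirit of Kiefer and Schwartz \cite{KS}, and Lemma~\ref{lem:free} uses Lehner's method \cite{Le}.

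\paragraph{Paper outline.}
Section~\ref{sec:setup} gives the model and the estimator, and Section~\ref{sec:main} the results. Section~\ref{sec:back} collects the random matrix background. The proofs are in Section~\ref{sec:proofs}, with three lemmas proved in the Appendix. Section~\ref{sec:ex} works out examples, and Section~\ref{sec:disc} discusses what remains open.

\section{Notation and problem setup}\label{sec:setup}

\subsection{Observation model}

We observe the increments
\begin{equation}\label{eq:model}
\Delta X_t=\mu+M\begin{pmatrix}a_t\\ g_t\end{pmatrix},\qquad t=1,\dots,T .
\end{equation}
The vector $\mu\in\R^p$ and the invertible matrix $M$ are unknown and unrestricted. The $g_t\sim N(0,I_{p-d})$ are i.i.d. They are independent of $(a_t)$, a centered stationary Gaussian process in $\R^d$ with
\[
C_j=\E\, a_{t+j}a_t^\T,\qquad C_0=I,\qquad f(\omega)=\sum_j C_je^{-ij\omega}.
\]
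Thus $\Sigma:=\operatorname{Cov}(\Delta X_t)=MM^\T$. We assume the following.
\begin{enumerate}
\item {\bf Proportional growth:} $p/T\to\gamma\in(0,\infty)$, while $d\ge r\ge1$ and $f$ are fixed.
\item {\bf Cointegration of rank $r$:} $f=DhD^*$, where $D(\omega)=\operatorname{diag}((1-e^{-i\omega})I_r,\,I_{d-r})$ and $h$ is real-analytic and positive definite on the circle. In particular, the first $r$ coordinates of $a_t$ are increments of a stationary process.
\item {\bf Irreducibility:} no subspace of $\R^d$ other than $0$ and $\R^d$ is invariant under all the $C_j$. Equivalently, $(a_t)$ does not split into two independent processes.
\end{enumerate}
Let $b\in\R^{d\times r}$ consist of the first $r$ coordinate vectors; these span $\ker f(0)$. The cointegration space is spanned by $\beta=M^{-\T}\binom{b}{0}$, and $\beta^\T\Sigma\beta=I_r$. For an estimate $\wh\beta\in\R^{p\times r}$ of full rank, the loss is
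\[
\ell(\wh\beta)=r-\tr\big[(\wh\beta^\T\Sigma\wh\beta)^{-1}\wh\beta^\T\Sigma\beta\beta^\T\Sigma\wh\beta\big].
\]
This is the sum of the squared sines of the principal angles between the two spaces in the inner product $\Sigma$. For $r=1$ it equals $1-\operatorname{corr}^2(\wh\beta^\T\Delta X_t,\beta^\T\Delta X_t)$, with $\wh\beta$ held fixed.

\begin{remark}
Suppose that $\Pi$ and the $\Psi_i$ in \eqref{eq:var} have bounded rank, that the usual I(1) conditions hold, and that the increments are stationary. After standardizing the innovations and rotating, all coefficient matrices act on a bounded set of coordinates, and the other coordinates are independent random walks. Granger's representation theorem \cite{Jbook} then gives \eqref{eq:model} and Assumption~2. Letting $M$ vary amounts to fixing the dynamics of this subsystem, while its position and the innovation covariance are arbitrary.

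Observing $X_0$ as well would not change our results. Translating the path only changes $\nu$, and a diffuse prior on the translation makes $X_0$ uninformative.
\end{remark}

\subsection{Key definitions}

We write $\int$ for the average over $\omega\in[-\pi,\pi]$. For $\gamma<1$ and real symmetric $S\succeq0$, put
\begin{equation}\label{eq:Phi}
\mm(S)=\int\big(f^{-1}+S\big)^{-1},\qquad \Phi(S)=(1-\gamma)\big(\mm(S)^{-1}-I\big).
\end{equation}
Let $\varrho$ be the largest eigenvalue of the self-adjoint map $\mathcal T(S)=\int fSf=\sum_jC_jSC_j^\T$ on real symmetric matrices. Set $\gamma_*=1-1/\varrho$.

\begin{lemma}\label{lem:fp}
We have $0<\gamma_*<1$, and for $\gamma\in(0,1)$ the following hold.
\begin{enumerate}
\item[(i)] $\Phi$ is monotone and concave, and $\Phi(sS)\succ s\Phi(S)$ for $S\succ0$ and $0<s<1$.
\item[(ii)] The equation $S=\Phi(S)$ has a largest solution $S_*\succeq0$, which is left-continuous in $\gamma$. It is positive definite if $\gamma<\gamma_*$, and zero otherwise.
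\item[(iii)] If $\gamma<\gamma_*$ and $Z\succeq 0$, then $S=\Phi(S)+Z$ has exactly one positive definite solution $S_Z$. It is continuous in $Z$, and real-analytic on $Z\succ0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:fp}. For $\gamma\ge1$ set $S_*=0$. The limiting risk will be
\begin{equation}\label{eq:risk}
\mathcal R_*=\tr\big[b^\T(I+S_*)^{-1}b\big].
\end{equation}
For $\gamma<\gamma_*$ we also define
\begin{equation}\label{eq:K}
K=S_*\big(S_*+(1-\gamma)I\big)^{-1},\qquad \varphi(x)=\frac{(1-\gamma)x}{1-\gamma x}.
\end{equation}
The function $\varphi$ is operator monotone on $[0,1/\gamma)$, and $\varphi(K)=I-(I+S_*)^{-1}$.

Samples will be vectors in an $n$-dimensional space $\mathcal H$, on which a shift $(Lx)_t=x_{t-1}$ acts. We use two such spaces:
\begin{itemize}
\item \emph{cyclic:} the mean-zero vectors in $\R^{n+1}$, with $x_0=x_{n+1}$;
\item \emph{antiperiodic:} $\R^n$, with $x_0=-x_n$.
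\end{itemize}
In both, the frequencies of $L$ are equidistributed on the circle and exclude $0$. We regard $\mathcal H^d$ as a space of matrices with $d$ rows, with the Frobenius inner product and norm $|\cdot|$. Constant $d\times d$ matrices act on it from the left. For a matrix function $m(\omega)$, the operator $m(L)$ multiplies the Fourier coefficient at $\omega$ by $m(\omega)$. We call $\langle x,f(L)^{-1}x\rangle$ the \emph{Whittle form}.

\subsection{Detailed description of the estimator}\label{sec:est}

\paragraph{Inputs:} The increments, the integers $d$ and $r$, and a finite list of candidate spectral densities $f'$.

\paragraph{Algorithm:}
\begin{enumerate}
\item Hold out the last $\lceil\sqrt T\rceil$ increments. Demean the other $n+1$ and arrange them as the columns of $Y$. Whiten: $Y^w=\wh\Sigma^{-1/2}Y$, where $\wh\Sigma=YY^\T/n$.
\item For each candidate $f'$, consider the quadratic form
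\[
\Theta\mapsto\langle\Theta^\T Y^w,\,f'(L)^{-1}\Theta^\T Y^w\rangle,\qquad\Theta\in\R^{p\times d},
\]
with $L$ cyclic. Take eigenvectors for its $d^2$ smallest eigenvalues, breaking ties by a rule that depends only on the row space of $Y$. Let $U\in\R^{p\times q}$ be an orthonormal basis for the span of all the columns of all these eigenvectors.
\item Recolor: $B=\wh\Sigma^{-1/2}U$.
\item From the held-out series $B^\T\Delta X_t$, compute the sample covariance $\wh Q$ and the Bartlett estimate $\wh\Omega$ of the long-run covariance, with bandwidth $T^{1/8}$.
\item Choose $\wh k\in\R^{d\times q}$ so that $\wh k^\T\wh k$ is the best positive semidefinite approximation of rank at most $d$ to $(I-(1-p/n)\wh Q)/(p/n)$. Let $\wh b$ hold the eigenvectors for the $r$ smallest eigenvalues of $(\wh k^+)^\T(\wh\Omega-\wh Q)\wh k^+$, where $^+$ is the pseudoinverse.
\item Shrink: return $\wh\beta=B\,\wh Q^{-1}\wh k^\T\wh b$.
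\end{enumerate}
If a step is undefined, return any matrix of full rank.

\section{Main results}\label{sec:main}

\subsection{Eigenvectors of the whitened Whittle form}

Let $Y=M\binom AG$, where the rows of $G$ are $p-d$ independent standard Gaussian vectors in $\mathcal H$, independent of $A\in\mathcal H^d$. In the cyclic case, $A$ is the demeaned sample of $(a_t)$, so $Y$ is the matrix of Step~1. In the antiperiodic case, $A\sim N(0,f(L))$; this case is needed for the lower bound.

Let $V$ be the row space of $Y$, and let $H$ be the compression of $f(L)^{-1}-(1-\gamma)$ to $V^d$. Up to a scaling and a shift, $H$ is the matrix of Step~2 with $f'=f$. It depends on $Y$ only through $V$.

\begin{theorem}\label{thm:spec}
Let $p/n\to\gamma<\gamma_*$. In both cases there are $\delta>0$ and a sequence $\eps_n\to0$, with $\eps_n\ge n^{-1/4}$, such that the following holds. With probability tending to one, $H$ has at most $d^2$ eigenvalues below $\delta$. If $\mathcal P$ is the spectral projection of $H$ for $[-\eps_n,\eps_n]$ and $\phi=\mathcal PA$, then in probability
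\[
\frac1n\phi A^\T\to K,\qquad \frac1n\phi\phi^\T\to K .
\]
\end{theorem}

\subsection{The minimax risk and the optimal shrinker}

\begin{theorem}\label{thm:minimax}
For every $\gamma\in(0,\infty)$,
\[
\lim_{p\to\infty}\ \inf_{\wh\beta}\ \sup_{M,\mu}\ \E\,\ell(\wh\beta)=\mathcal R_* ,
\]
where the infimum is over all estimators, including those that know $f$.
\end{theorem}

Since $\mathcal R_*>0$, no estimator is uniformly consistent. For $\gamma\ge\gamma_*$ we have $\mathcal R_*=r$, so in the worst case every estimate is asymptotically orthogonal to the truth.

\begin{theorem}\label{thm:upper}
Let $\gamma<\gamma_*$. There are $\eps_0,C>0$, depending only on $f$ and $\gamma$, with the following property. If the list contains an $f'$ with $(1+\eps)^{-1}f\preceq f'\preceq(1+\eps)f$, where $0\le\eps\le\eps_0$, then the estimator of Section~\ref{sec:est} satisfies
\[
\limsup_{p\to\infty}\ \sup_{M,\mu}\ \E\,\ell(\wh\beta)\le\mathcal R_*+C\eps .
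\]
\end{theorem}

With the list $\{f\}$, the estimator is asymptotically minimax. To adapt to $f$, enumerate the densities $Dh'D^*$ in which $h'$ is a positive definite trigonometric polynomial with rational coefficients, and use the first $N$ of them. For every $f$, the limiting excess risk then tends to zero as $N\to\infty$.

\section{Background on random compressions}\label{sec:back}

We use two published results.

\emph{Strong freeness} \cite{FSW}. Let $W$ be a normalized GOE matrix. Let $L$ be deterministic, and suppose that the normalized trace and the norm of each $*$-polynomial in $L$ converge to those of a Haar unitary $u$. Then almost surely the same holds for $(W,L)$, with limit $(w,u)$, where $w$ is semicircular and free from $u$. The convergence of norms extends to polynomials with matrix coefficients of fixed size \cite{Ma}. Both of our shifts satisfy the hypothesis.

\emph{Concentration} \cite{Me}. A function on $SO(n)$ that is $1$-Lipschitz in the Frobenius norm has variance $O(1/n)$ under Haar measure.

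\paragraph{Notation.} We write $x\simeq y$ if $x-y\to0$ in probability, and ``w.h.p.'' for ``with probability tending to one''.

\begin{lemma}\label{lem:free}
Let $m(\omega)\succ0$ be continuous, with $m(-\omega)=\overline{m(\omega)}$. Let $V_0\subset\mathcal H$ be a uniformly random subspace with $\dim V_0/n\to\kappa\in(0,1)$. For each $\eps>0$, w.h.p.,
\[
m(L)\succeq(1-\kappa)\Big(\int m^{-1}\Big)^{-1}-\eps I\qquad\text{as forms on }V_0^d .
\]
\end{lemma}

The proof is in Appendix~\ref{app:free}. The next lemma describes the effect of recoloring.

\begin{lemma}\label{lem:recolor}
Let $p/n\to\gamma<1$. Let $x$ be a function of $(A,V)$ with boundedly many rows, all in $V$, and $|x|=O_P(\sqrt n)$. Write $x=k^\T A+B_0^\T G$. Then
\[
k\simeq Ax^\T/n,\qquad (1-\gamma)B_0^\T B_0\simeq xx^\T/n-k^\T k .
\]
\end{lemma}

\begin{proof}
Let $P_A$ be the projection onto the row space of $A$. Let the rows of $O$ be an orthonormal basis for the complement of that row space in $V$, chosen as a function of $(A,V)$. Then $G(I-P_A)=JO$ for a square matrix $J$. By orthogonal invariance, $J^\T J$ is Wishart with $n-d$ degrees of freedom and is independent of $(A,V)$.

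Since $xO^\T=B_0^\T J$,
\[
B_0^\T B_0=xO^\T(J^\T J)^{-1}Ox^\T\simeq\frac{x(I-P_A)x^\T}{n-p}.
\]
Here we used that $y^\T(J^\T J)^{-1}y\sim|y|^2/\chi^2_{n-p+1}$ for fixed $y$. Given $A$, the matrix $GP_A$ is independent of $B_0$, so $xP_A=k^\T A+O_P(1)$. As $AA^\T/n\simeq I$, both claims follow.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:spec}}

Write $\cF=f(L)^{-1}$. Let $V_0$ be the row space of $G$; it is uniformly random and independent of $A$. Each $x\in V^d$ has a unique decomposition $x=K_xA+x_0$ with $K_x\in\R^{d\times d}$ and $x_0\in V_0^d$. Let $A^\perp$ be the projection of $A$ off $V_0$. Then $A^\perp A^{\perp\T}/n\simeq(1-\gamma)I$ and $K_xA^\perp A^{\perp\T}=xA^{\perp\T}$. Hence, w.h.p.,
\begin{equation}\label{eq:Kx}
|K_x|\le C|x|/\sqrt n\qquad\text{for all }x\in V^d .
\end{equation}

\emph{The spectral gap.} Put $S=S_*/2$, so that $\Phi(S)\succ S$ by Lemma~\ref{lem:fp}. Apply Lemma~\ref{lem:free} to $m=(f+\eps I)^{-1}+S$. We have $\cF+S\succeq m(L)$, and $\int m^{-1}\to\mm(S)$ as $\eps\to0$. Also,
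\[
(1-\gamma)\mm(S)^{-1}-S-(1-\gamma)I=\Phi(S)-S\succ0 .
\]
So there is $\delta>0$ such that, w.h.p.,
\begin{equation}\label{eq:gap}
\cF-(1-\gamma)\succeq\delta\qquad\text{on }V_0^d .
\end{equation}
Since $V_0^d$ has codimension $d^2$ in $V^d$, the first claim follows by interlacing.

\emph{Reduction to $d\times d$ matrices.} For $Z\succeq0$ let $\cA_Z=\cF-(1-\gamma)+Z$. Let $\cG_Z$ be the inverse of its compression to $V_0^d$, extended by zero. Put
\[
\cW_Z=I-\cG_Z\cA_Z,\qquad \cM_Z=\cA_Z\cW_Z .
\]
Thus $\cW_Zy\in y+V_0^d$. The Schur complement $\cM_Z$ is symmetric and vanishes on $V_0^d$.

\begin{lemma}\label{lem:iso}
Fix $Z\succeq0$, and let $\Gamma=(1-\gamma)\mm(S_Z)^{-1}=S_Z-Z+(1-\gamma)I$. For fixed $K_1,K_2\in\R^{d\times d}$,
\begin{equation}\label{eq:iso}
\frac1n\langle K_1A,\cM_ZK_2A\rangle\simeq\int\tr\Big(K_1^\T\big[\Gamma-\Gamma(f^{-1}+S_Z)^{-1}\Gamma\big]K_2f\Big).
\end{equation}
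Moreover, w.h.p., $\|\cW_0\|\le C$ and $\|\cW_Z-\cW_0\|\le C\|Z\|$ for all $Z\succeq0$.
\end{lemma}

The proof is in Appendix~\ref{app:iso}. Take $K_2=K^{(Z)}:=\Gamma^{-1}S_Z$. This matrix is continuous in $Z$, and $K^{(0)}=K$. Because $(f^{-1}+S)^{-1}Sf=f-(f^{-1}+S)^{-1}$, the right side of \eqref{eq:iso} equals
\[
\tr K_1^\T\big[S_Z-\Gamma(I-\mm(S_Z))\big]=\tr K_1^\T Z .
\]
Define $\phi_Z=\cW_ZK^{(Z)}A\in V^d$. For $x\in V^d$ we have $\langle x,(H+Z)\phi_Z\rangle=\langle K_xA,\cM_ZK^{(Z)}A\rangle$. By \eqref{eq:Kx}, therefore, uniformly over $|x|\le C\sqrt n$,
\begin{equation}\label{eq:key}
\frac1n\langle x,(H+Z)\phi_Z\rangle\simeq\tr K_x^\T Z .
\end{equation}

\emph{The overlaps.} For $Z=0$, \eqref{eq:key} says that $|H\phi_0|=o_P(\sqrt n)$. If $\eps_n\to0$ slowly enough, it follows that $|\phi_0-\mathcal P\phi_0|=o_P(\sqrt n)$.

Now let $x$ lie in the range of $\mathcal P$, with $|x|\le C\sqrt n$. Then $\langle x,H\phi_Z\rangle/n\simeq0$. Apply \eqref{eq:key} with $sZ$ in place of $Z$, and divide by $s$:
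\[
\frac1n\langle x,Z\phi_{sZ}\rangle\simeq\tr K_x^\T Z .
\]
By Lemma~\ref{lem:iso}, w.h.p.\ $|\phi_{sZ}-\phi_0|/\sqrt n$ is bounded by a constant that tends to zero with $s$. The range of $\mathcal P$ is a function of $V$ and has bounded dimension. Lemma~\ref{lem:recolor}, applied to a basis of it, gives $K_x\simeq xA^\T/n$. Hence, uniformly in such $x$,
\begin{equation}\label{eq:key2}
\frac1n\langle x,Z\phi_0\rangle\simeq\tr K_x^\T Z\simeq\frac1n\langle x,ZA\rangle .
\end{equation}
Taking $Z=I$ shows that $\phi=\mathcal PA=\phi_0+o_P(\sqrt n)$. Since $K_{\phi_0}=K$, \eqref{eq:Kx} gives $K_\phi\simeq K$, and so $\phi A^\T/n\simeq K$. Taking $x=\phi$ in \eqref{eq:key2} gives $\tr(Z\phi\phi^\T)/n\simeq\tr(ZK)$ for every $Z\succeq0$. Therefore $\phi\phi^\T/n\simeq K$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

The law of the loss does not depend on $(M,\mu)$, so take $M=I$ and $\mu=0$. Write $B=\binom{k}{B_0}$ and $x=B^\T Y$, so that $xx^\T=nI$. The row space $\mathcal V$ of $x$ is a function of $V$. The output does not depend on the choice of orthonormal basis, so we may take $x$ to be a function of $V$ too. By Lemma~\ref{lem:recolor},
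\begin{equation}\label{eq:Q}
kk^\T\simeq AP_{\mathcal V}A^\T/n,\qquad Q:=B^\T\Sigma B\simeq\frac{I-\gamma k^\T k}{1-\gamma}.
\end{equation}

\emph{The span contains the signal.} Let $R$ and $R'$ be the inverses of the compressions of $f(L)^{-1}$ and $f'(L)^{-1}$ to $V^d$. Then $\|R\|\le\max_\omega\|f(\omega)\|$ and $\|R'-R\|\le\eps\|R\|$. By Theorem~\ref{thm:spec}, $R\phi=\phi/(1-\gamma)+o_P(\sqrt n)$, and w.h.p.\ all but $d^2$ eigenvalues of $R$ are at most $1/(1-\gamma+\delta)$.

For small $\eps$, it follows that $\phi$ is within $(C\eps+o_P(1))\sqrt n$ of some $\phi'$ in the span of the top $d^2$ eigenvectors of $R'$. The rows of $\phi'$ lie in $\mathcal V$, so $P_{\mathcal V}\succeq\phi'^\T(\phi'\phi'^\T)^{-1}\phi'$. Theorem~\ref{thm:spec} and \eqref{eq:Q} now give
\begin{equation}\label{eq:kk}
kk^\T\succeq K-(C\eps+o_P(1))I .
\end{equation}
In particular, the $d$ singular values of $k$ are bounded away from zero.

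\emph{The shrinkage is estimated consistently.} The held-out series is $k^\T a_t+B_0^\T g_t$. Its noise term can be represented as $(B_0^\T B_0)^{1/2}\xi_t$, with $\xi_t$ standard white noise independent of $(a_t)$ and of the training data. The sample covariance and Bartlett estimate for the process $(a_t,\xi_t)$ are consistent, since its dimension is bounded. Hence
\[
\wh Q\simeq Q,\qquad \wh\Omega-\wh Q\simeq k^\T(f(0)-I)k .
\]
By \eqref{eq:Q} and \eqref{eq:kk}, $\wh k\simeq Ok$ for a random orthogonal matrix $O$. The last matrix in Step~5 is therefore $\simeq O(f(0)-I)O^\T$. As $b$ spans $\ker f(0)$, we get $\wh b\wh b^\T\simeq Obb^\T O^\T$.

Thus $\wh\beta$ has asymptotically the same loss as $BQ^{-1}k^\T b$. The latter is the $\Sigma$-orthogonal projection of $\beta$ onto the span of $B$, and its loss is
\[
r-\tr\big[b^\T kQ^{-1}k^\T b\big]\simeq r-\tr\big[b^\T\varphi(kk^\T)b\big]\le\mathcal R_*+C\eps+o_P(1),
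\]
by \eqref{eq:K} and \eqref{eq:kk}. The loss is bounded, so the expectations obey the same bound. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

The upper bound is Theorem~\ref{thm:upper} when $\gamma<\gamma_*$, and is trivial otherwise. We prove the lower bound.

\emph{Reduction to the antiperiodic case.} Fix $\gamma'<\min(\gamma,\gamma_*)$ and let $n=\lfloor p/\gamma'\rfloor$, so that $n-T$ is of order $T$. For antiperiodic $A\sim N(0,f(L))$, the covariance of columns $s$ and $t$ is $\sum_j(-1)^jC_{s-t+jn}$. For $s,t\le T$ this differs from $C_{s-t}$ by $e^{-\Omega(T)}$, because $f$ is analytic.

Since $f\succeq c|1-e^{i\omega}|^2I$, the covariance of $(a_1,\dots,a_T)$ has smallest eigenvalue at least $cT^{-2}$. So the first $T$ columns of $A$ are within $o(1)$ of $(a_1,\dots,a_T)$ in total variation. Any estimator for \eqref{eq:model} with $\mu=0$ thus yields one for the antiperiodic model, with the same risk up to $o(1)$, uniformly in $M$.

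By Lemma~\ref{lem:fp}(ii), $S_*(\gamma')\to S_*(\gamma)$ as $\gamma'\uparrow\min(\gamma,\gamma_*)$. It therefore suffices to prove the bound in the antiperiodic model. From now on we write $\gamma$ for $\gamma'$.

\emph{The prior.} Let $\eta\in\R^{p\times d}$ have i.i.d.\ $N(0,1/((1-\gamma)p))$ entries, and put $N=\eta^\T\eta$. Let $\eta_\perp$ be an orthonormal basis for the complement of the columns of $\eta$, and set $M^{-\T}=(\eta,\eta_\perp)$. Then $A=\eta^\T Y$ and $\beta=\eta b$. With $u=\eta N^{-1/2}$, we have $N\simeq I/(1-\gamma)$ and
\begin{equation}\label{eq:Sig}
\|\Sigma-(I-\gamma uu^\T)\|\simeq0 .
\end{equation}
The posterior density $\pi$ of $\eta$ given $Y$ satisfies
\[
\log\pi=-\tfrac12\langle A,\cF A\rangle+\tfrac12\tr(N^{-1}AA^\T)+\tfrac n2\log\det N-\tfrac{(1-\gamma)p}2\tr N+\text{const}.
\]
For $w\in\R^{p\times d}$ and $x=w^\T Y$, its derivative in the direction $w$ is
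\begin{align}
\partial_w\log\pi&=-\langle x,HA\rangle+e,\label{eq:score}\\
e&=\langle x,(N^{-1}-(1-\gamma)I)A\rangle+\tr\big[w^\T\eta\,\big(nN^{-1}-N^{-1}AA^\T N^{-1}-(1-\gamma)pI\big)\big].\nonumber
\end{align}
Both $N^{-1}-(1-\gamma)I$ and $AA^\T/n-I$ are $O(n^{-1/2})$ in every fixed moment. The leading terms in the last bracket cancel, because
\[
n(1-\gamma)-n(1-\gamma)^2-(1-\gamma)p=O(1).
\]
Hence, if $|w|\le\lambda$ and $|x|\le\lambda\sqrt n$ for a constant $\lambda=\lambda_n$, then $\E e^2\le C\lambda^2n$.

\emph{Only the range of $\mathcal P$ is informative.} Let $y\in V^d$ be any function of $Y$ with $|y|\le C\sqrt n$. We claim that
\begin{equation}\label{eq:claim}
\langle y,A-\phi\rangle/n\simeq0 .
\end{equation}
The smallest singular value of $Y$ is at least $c\sqrt n$ w.h.p. Indeed, this holds for $G$ and $A^\perp$, while $|A|=O_P(\sqrt n)$ and $M$ is well conditioned. Off this event, which depends only on $Y$, replace $y$ by $0$.

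Let $x=H^{-1}(I-\mathcal P)y$, with the inverse taken on the range of $I-\mathcal P$, and define $w$ by $x=w^\T Y$. Then $|x|\le C\sqrt n/\eps_n$ and $|w|\le C/\eps_n$. For fixed $Y$, the quantity
\[
\xi=\langle y,A-\phi\rangle=\langle Hx,\eta^\T Y\rangle
\]
is linear in $\eta$, and $|\partial_w\xi|=|\langle Hx,x\rangle|\le Cn/\eps_n$.

The density $\pi$ is continuously differentiable, since the factor $(\det N)^{n/2}$ suppresses the singular set, and it has Gaussian decay. Integration by parts gives $\E[\xi\,\partial_w\log\pi]=-\E\,\partial_w\xi$. By \eqref{eq:score},
\[
\E\xi^2\le Cn/\eps_n+C\sqrt n\,\eps_n^{-1}(\E\xi^2)^{1/2}.
\]
So $\E\xi^2\le Cn/\eps_n^2\le Cn^{3/2}$, which proves \eqref{eq:claim}.

\emph{Conclusion.} Let $\wh\beta$ be any estimator. The loss depends only on its span, so assume $\wh\beta^\T\wh\beta=I$. Write $\phi=\wh\eta^\T Y$. By Lemma~\ref{lem:recolor} and Theorem~\ref{thm:spec}, $\wh\eta=\eta k+\eta_\perp B_0$, where $k\simeq K$ and $B_0^\T B_0\simeq(K-K^2)/(1-\gamma)$. Hence
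\[
\wh\eta^\T\wh\eta\simeq K/(1-\gamma).
\]
The rows of $n\wh\beta^\T(YY^\T)^{-1}Y$ lie in $V$ and w.h.p.\ have norm $O(\sqrt n)$. Apply \eqref{eq:claim} with one row of $y$ equal to one of these and the others zero. This gives $\eta^\T\wh\beta\simeq\wh\eta^\T\wh\beta$. So the overlap $o=u^\T\wh\beta$ satisfies
\[
oo^\T\preceq(1-\gamma)\wh\eta^\T\wh\eta+o_P(1)I=K+o_P(1).
\]
By \eqref{eq:Sig}, $\wh\beta^\T\Sigma\wh\beta\simeq I-\gamma o^\T o$ and $\beta^\T\Sigma\wh\beta\simeq\sqrt{1-\gamma}\,b^\T o$. Therefore
\[
\ell(\wh\beta)\simeq r-\tr\big[b^\T\varphi(oo^\T)b\big]\ge r-\tr\big[b^\T\varphi(K)b\big]-o_P(1)=\mathcal R_*-o_P(1).
\]
The Bayes risk, and hence the minimax risk, is at least $\mathcal R_*-o(1)$. \qed

\begin{remark}
By \eqref{eq:Sig}, the least favorable covariance has condition number about $1/(1-\gamma)$ when $\gamma<\gamma_*$. The lower bound is thus not caused by ill conditioning.
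\end{remark}

\section{Examples}\label{sec:ex}

\subsection{VAR(1) with one cointegrating relation}

After standardizing and rotating, the subsystem has $\Pi=\left(\begin{smallmatrix}\theta-1&\sigma\\0&0\end{smallmatrix}\right)$ with $|\theta|<1$. The equilibrium error is an AR(1) process with root $\theta$ and variance
\[
\psi=\frac{(1-\theta)^2+\sigma^2}{1-\theta^2}.
\]
The population squared canonical correlation between levels and increments is $\rho^2=\psi/(1+\psi)$. In an orthonormal basis,
\[
C_j=\theta^{j-1}C_1\quad(j\ge1),\qquad C_1=\begin{pmatrix}\rho^2+\theta-1&\sigma\sqrt{1-\rho^2}\\0&0\end{pmatrix},\qquad|C_1|=\rho^2 .
\]
If $\sigma\ne0$, then $C_1$ is not symmetric, so Assumption~3 holds with $d=2$. If $\sigma=0$, it holds with $d=1$.

Write $C_1=\rho^2v_1v_2^\T$ with unit vectors $v_1,v_2$. The top eigenvector of $\mathcal T$ is $v_1v_1^\T+v_2v_2^\T$, which gives
\[
\varrho=1+\frac{\rho^4+(\rho^2+\theta-1)^2}{1-\theta^2}.
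\]
The resulting $\gamma_*$ can exceed $1/2$, the ratio beyond which Johansen's leading canonical correlation equals one identically \cite{BG22}.

\subsection{A closed form}

Let $\sigma=0$, so that $\psi=(1-\theta)/(1+\theta)$ and
\[
f^{-1}=1-\psi+\frac{4\psi^2}{(1+\psi)\,|1-e^{i\omega}|^2}.
\]
With $v=\sqrt{1+(1+\psi)S}$, integration gives $\mm(S)^{-1}=v(v+\psi)/(1+\psi)$. The fixed points are $v=1$ and $v=(1-\gamma)\psi/\gamma-1$. Hence $\gamma_*=\psi/(2+\psi)$, and for $\gamma<\gamma_*$,
\[
\mathcal R_*=\frac{\gamma^2(1+\psi)}{\gamma^2\psi+\big((1-\gamma)\psi-\gamma\big)^2}.
\]
For small $\gamma$ the angle is of order $p/T$, in line with classical superconsistency. The table lists values of this formula.
\begin{center}
\begin{tabular}{|c|c|cccc|}
\hline
$\theta$&$\gamma_*$&$\gamma=0.02$&$0.05$&$0.1$&$0.2$\\ \hline
$0$&$1/3$&$0.001$&$0.006$&$0.031$&$0.200$\\
$0.5$&$1/7$&$0.006$&$0.046$&$0.308$&$1$\\
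$0.8$&$1/19$&$0.056$&$0.826$&$1$&$1$\\ \hline
\end{tabular}
\end{center}
Here the optimal estimator needs neither $\theta$ nor held-out data. It minimizes the ratio of the sample variance of the levels $\wh\beta^\T X_t$, detrended as in \cite{BG22}, to that of their increments. This is closely related to the criterion of Box and Tiao \cite{BT}.

\section{Discussion and conclusion}\label{sec:disc}

When $p$ is proportional to $T$, cointegrating relations of bounded rank cannot be estimated consistently over the unstructured model. The smallest attainable error is \eqref{eq:risk}, and it is reached by whitening with the sample covariance, provided the recolored eigenvectors are suitably shrunk.

Some questions remain. Our proofs use Gaussian innovations, and the estimator takes $d$ and $r$ as known. The proofs extend unchanged to a reducible subsystem whenever $S_*\succ0$, but we have not treated one with a component below its threshold. Theorem~\ref{thm:minimax} bounds the risk of Johansen's estimator from below, but we have not computed that risk.

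\appendix

\section{Proof of Lemma~\ref{lem:fp}}\label{app:fp}

For $x\in\R^d$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:varf}
x^\T\mm(S)^{-1}x=\min\Big\{\int y^*(f^{-1}+S)y\ :\ \int y=x\Big\}.
\end{equation}
The unique minimizer is $y=(f^{-1}+S)^{-1}\mm(S)^{-1}x$, which equals $fx$ when $S=0$. No $x\neq0$ satisfies $f(\omega)x\equiv x$. Otherwise irreducibility would force $d=1$ and $f\equiv1$, although $f(0)$ is singular.

(i) Formula \eqref{eq:varf} is a minimum of increasing affine functions of $S$. So $\Phi$ is monotone and concave, with $\Phi(0)=0$. Suppose that $x^\T\Phi(sS)x=s\,x^\T\Phi(S)x$ for some $x\neq0$. Then the minimizers for $0$ and $S$ coincide, so $x+Sfx$ is constant in $\omega$. This gives $fx\equiv x$, which was excluded.

(ii) Off a set of frequencies of measure $\gamma/2$ we have $f^{-1}\preceq CI$. Hence
\[
\Phi(S)\preceq\frac{1-\gamma}{1-\gamma/2}\,(S+CI).
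\]
Iterating $S\mapsto\Phi(S)+Z$ from a large multiple of $I$ therefore produces a decreasing sequence. Its limit is a solution of $S=\Phi(S)+Z$ that dominates every $S\succeq 0$ with $S\preceq\Phi(S)+Z$. For $Z=0$ this limit is $S_*$. As $\gamma'\uparrow\gamma$, the matrices $S_*(\gamma')$ decrease to a solution for $\gamma$ that dominates $S_*(\gamma)$. This proves left-continuity.

If $S_*x=0$, then \eqref{eq:varf} equals $|x|^2$ at $S=S_*$. This forces $y=fx$ and $S_*fx\equiv0$. So $\ker S_*$ is invariant under all the $C_j$, and $S_*$ is either zero or positive definite.

The derivative of $\Phi$ at $0$ is $(1-\gamma)\mathcal T$. If $S_*\succ0$, then $(1-\gamma)\mathcal TS_*\succeq2\Phi(S_*/2)\succ S_*$, so $(1-\gamma)\varrho>1$.

Conversely, the Perron--Frobenius theorem for cones gives $0\ne S_1\succeq0$ with $\mathcal TS_1=\varrho S_1$. The kernel of $S_1$ is invariant, so $S_1\succ0$. If $(1-\gamma)\varrho>1$, then $\Phi(sS_1)\succeq sS_1$ for small $s>0$, and hence $S_*\succ0$. Finally, $\mathcal TI-I=\int(f-I)^2\succ0$, so $\varrho>1$.

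(iii) The iteration above gives a solution $S_Z\succeq S_*\succ0$. Let $S,S'\succ0$ be two solutions, and let $s$ be the largest number with $sS\preceq S'$. If $s<1$, then $S'\succeq\Phi(sS)+Z\succ sS$, a contradiction. By symmetry $S=S'$.

Uniqueness and local boundedness give continuity. For $Z\succ0$, the derivative $\Phi'(S_Z)$ preserves the positive cone, and concavity gives $\Phi'(S_Z)S_Z\preceq\Phi(S_Z)\prec S_Z$. Its spectral radius is thus below one, and the analytic implicit function theorem applies. \qed

\section{Proof of Lemma~\ref{lem:free}}\label{app:free}

Put $g=\int m^{-1}$. Let $e$ be a projection of trace $\kappa'\in(\kappa,1)$, free from the Haar unitary $u$. Represent both on the free product Hilbert space. Let $E_1$ and $E_2$ project onto the words that do not begin with a letter from the algebra of $u$ and of $e$, respectively. Then $E_1+E_2\succeq I$ and $eE_2e=\kappa'e$, so $eE_1e\succeq(1-\kappa')e$.

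Also $E_1m(u)^{-1}E_1=g\otimes E_1$. This shows that $\|m(u)^{-1/2}(g^{-1/2}\otimes E_1)\|=1$, and hence $m(u)\succeq g^{-1}\otimes E_1$. Combining the two inequalities,
\begin{equation}\label{eq:freeb}
e\big[m(u)-(1-\kappa')g^{-1}\big]e\succeq0 .
\end{equation}

Realize $V_0$ as the span of the top eigenvectors of a GOE matrix $W$. Let $\chi$ be continuous, equal to $1$ on a right half-line of semicircle mass greater than $\kappa$, and zero off a right half-line of mass $\kappa'$. Take for $e$ the spectral projection of $w$ for the second half-line. Then \eqref{eq:freeb} also holds with $\chi(w)$ in place of $e$. By strong freeness and polynomial approximation,
\[
\chi(W)\big[m(L)-(1-\kappa')g^{-1}\big]\chi(W)\succeq-o_P(1).
\]
W.h.p.\ $\chi(W)$ acts as the identity on $V_0$. Taking $\kappa'$ close to $\kappa$ finishes the proof. \qed

\section{Proof of Lemma~\ref{lem:iso}}\label{app:iso}

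\emph{Boundedness.} First let $Z\succeq I$. Then $\cB=\cA_Z^{-1}$ equals $m(L)$, where $m=(f^{-1}+Z-(1-\gamma)I)^{-1}$ is continuous, and positive definite for $\omega\ne0$. Let $U_0$ be an orthonormal basis of $V_0^\perp$, and $\mathbb U=I_d\otimes U_0$. Block inversion gives
\[
\cM_Z=\mathbb U(\mathbb U^\T\cB\mathbb U)^{-1}\mathbb U^\T,\qquad \cW_Z=\cB\cM_Z .
\]
By dominated convergence, $\eps\int(m+\eps I)^{-1}\to0$ as $\eps\to0$. Lemma~\ref{lem:free}, applied to $m+\eps I$ and $V_0^\perp$ with $\eps$ small, then shows that w.h.p.
\begin{equation}\label{eq:low}
\mathbb U^\T\cB\mathbb U\succeq cI .
\end{equation}
So $\cM_Z$ and $\cW_Z$ are bounded. For general $Z,Z'$, the definitions give
\begin{equation}\label{eq:res}
\cW_Z=\big(I-\cG_Z(Z-Z')\big)\cW_{Z'},\qquad \cM_Z-\cM_{Z'}=\cW_{Z'}^\T(Z-Z')\cW_Z .
\end{equation}
By \eqref{eq:gap}, $\|\cG_Z\|\le1/\delta$ for $Z\succeq0$. This proves the norm bounds in the lemma.

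\emph{The limit for $Z\succeq I$.} Replace $\cB$ by $\cB_\eps=\cB+\eps I$, and call the resulting operator $\cM$; its norm is at most $1/\eps$. Let $\tau$ denote the $d\times d$ matrix of normalized traces of the blocks of an operator.

Under $U_0\mapsto e^{tX}U_0$ with $X$ skew-symmetric, the derivative of $\cM$ at $t=0$ is
\[
(I-\cM\cB_\eps)(I_d\otimes X)\cM-\cM(I_d\otimes X)(I-\cB_\eps\cM).
\]
It has mean zero by invariance. Take $X=e_ie_j^\T-e_je_i^\T$, multiply on the right by $I_d\otimes e_je_i^\T$, sum over $i,j$ and divide by $n$. In operator norm,
\[
\E\big[(I-\cM\cB_\eps)\,\tau(\cM)\big]=\E\big[\cM\,\tau(I-\cB_\eps\cM)\big]+O_\eps(1/n).
\]
Here $\tau(I-\cB_\eps\cM)=\frac{p-d}nI$ exactly. By concentration, $\tau(\cM)$ and the bilinear forms of $\cM$ in unit vectors have variance $O_\eps(1/n)$. With $\Gamma_n=\E\tau(\cM)/\gamma\succeq cI$, we obtain
\[
\E\cM=(\cB_\eps+\Gamma_n^{-1})^{-1}+o(1).
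\]

By \eqref{eq:low}, $\|\cM-\cM_Z\|\le C\eps$ w.h.p., and $\|\Gamma_n\|\le C+o(1)$ with $C$ independent of $\eps$. Let $\eps\to0$ slowly with $n$. Any limit point $\Gamma$ of $\Gamma_n$ satisfies
\[
\gamma\Gamma=\int(m+\Gamma^{-1})^{-1}=\Gamma-\Gamma\,\mm(S)\,\Gamma,\qquad S:=\Gamma+Z-(1-\gamma)I\succ0 .
\]
This says that $S=\Phi(S)+Z$, so $S=S_Z$.

Since $A$ is independent of $V_0$, we may therefore replace $\cM_Z$ on the left of \eqref{eq:iso} by the operator with symbol $\Gamma-\Gamma(f^{-1}+S_Z)^{-1}\Gamma$. Approximate this continuous symbol by trigonometric polynomials. The sample autocovariances of $A$ converge to the $C_j$ in both the cyclic and the antiperiodic case, and \eqref{eq:iso} follows.

\emph{Continuation.} Fix $Z\succeq0$ and consider \eqref{eq:iso} at $Z+sI$. By \eqref{eq:gap} and \eqref{eq:res}, w.h.p.\ the left side is holomorphic on $\operatorname{Re}s>-\delta$, and locally bounded there uniformly in $n$. It converges for real $s\ge1$.

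By Vitali's theorem, applied along almost surely convergent subsequences, it converges on the whole half-plane to a holomorphic function. By Lemma~\ref{lem:fp}(iii), the right side is real-analytic for $s>0$ and continuous at $s=0$. The two therefore agree for all $s\ge0$. \qed

\end{document}
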